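\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rH}{\mathcal{H}}
\newcommand{\rA}{\mathcal{A}}
\newcommand{\rK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ps}[2]{\langle #1\,,\,#2\rangle}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\gn}[1]{\Vert #1\Vert_S}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Ran}{\mathop{\rm Ran}\nolimits}
\newcommand{\inj}{{\rm inj}}

\begin{document}

\title{Almost Diagonalizable 3-Tensors:\\ a Sharp Dimension-Free Theorem}
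\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attal, Deschamps and Pellegrini characterized, by exact symmetries, the complex 3-tensors which are diagonalizable in an orthonormal basis. We prove the sharp stable form of their theorem. If $S:\rH\to\rH\ot\rH$ is a symmetric 3-tensor on a Hilbert space of any dimension, finite or not, its distance in operator norm to the diagonalizable tensors is at most $C\,\n{SS^*-(S^*\ot I)(I\ot S)}^{1/2}$, where $C$ is a universal constant. The exponent is optimal, and the bound becomes linear when $S$ is bounded below. This is the counterpart for 3-tensors of the theorems of Lin and of Kachkovskiy and Safarov on almost normal matrices. We show that the original symmetries do not admit such a dimension-free estimate, and we find the exact order of the loss. As an application we obtain a sharp uniform estimate for the tensors of rescaled obtuse random walks.
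\end{abstract}

\tableofcontents

\section{Introduction and Motivations}

\subsection{Generalities}

The behavior of an obtuse random walk, or of a normal martingale, can be read on the diagonalization of a 3-tensor. This was discovered by Attal and \'Emery \cite{AE} in the real case. The complex case is the main theorem of Attal, Deschamps and Pellegrini \cite[Theorem 3.1]{ADP}: a 3-tensor on $\CC^N$ is diagonalizable in an orthonormal basis if and only if it is \emph{doubly-symmetric}, that is, if it satisfies one linear and two quadratic relations.

Similar characterizations are known in other languages. Coecke, Pavlovic and Vicary \cite{CPV} identified the orthogonal bases of $\CC^N$ with the commutative dagger Frobenius algebras. The infinite-dimensional problem was raised by Abramsky and Heunen \cite{AH} and solved by Poinsot \cite{Poi}. Boralevi, Draisma, Horobe\c{t} and Robeva \cite{BDHR} gave equations for orthogonally decomposable tensors of every order. All these results concern exact relations. They do not say whether a tensor which almost satisfies the relations is close to a diagonalizable one, uniformly in the dimension. The perturbation bounds of \cite{MHG} and \cite{AY} do not address this question either, for they start from a diagonalizable tensor which is assumed to be nearby.

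For matrices, the corresponding question is a problem of Halmos. It was solved by Lin \cite{Lin}, and Kachkovskiy and Safarov \cite{KS} obtained the optimal estimate: a matrix $A$ is within $C\n{AA^*-A^*A}^{1/2}$ of a normal matrix. This fails in infinite dimension, because of the Fredholm index. The analogous statement for three almost commuting Hermitian matrices fails too \cite{Dav}, so one cannot simply treat a 3-tensor as the family of its slices.

In this article we prove the optimal estimate for 3-tensors (Theorem \ref{T:main}). A symmetric 3-tensor $S$ is always within
$$
C\,\n{SS^*-(S^*\ot I)(I\ot S)}^{1/2}
$$
of a diagonalizable one. There is no assumption on the dimension, on the norm of $S$ or on its singular values, and no index obstruction appears. The case where this quantity vanishes gives back the diagonalization theorems of \cite{AE}, \cite{ADP}, \cite{CPV} and \cite{Poi}.

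The closest earlier result that we know is due to Kitaev \cite{Kit}. He proves, with universal constants, that a finite-dimensional unital approximate $C^*$-algebra is close to a true one, and he applies this to almost idempotent quantum channels. When $S$ is an isometry on a finite-dimensional space, the map $\Phi$ of Section \ref{S:one} is such a channel. For a general $S$ it is not almost idempotent, and the singular values of $S$ may occupy arbitrarily many scales. We do not use the theorems of \cite{Kit}, but we take from there the strategy of enlarging an approximate structure by one element at a time and reducing the error after each step.

\subsection{Examples}

Two examples, detailed in Section \ref{S:ex}, explain the form of our statement.

Consider first the tensor on $\CC^{m+1}$ which maps $e_0$ to $m^{-1/2}\sum_{i=1}^me_i\ot e_i$ and the other basis vectors to $0$. It satisfies the relations of \cite{ADP} up to an error $\sqrt{2/m}$, even in Euclidean norm, and yet it stays far from every diagonalizable tensor. Hence these relations have to be replaced. The right one is the Frobenius relation $SS^*=(S^*\ot I)(I\ot S)$.

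Consider now the obtuse random variable which is uniform on a regular simplex of dimension $N$. Its third moment tensor, divided by $\sqrt N$, satisfies the Frobenius relation up to $2/N$ when tested on product vectors. But it has $N+1$ almost orthogonal directions, which is one too many. Hence the relation has to be tested on all the vectors of $\rH\ot\rH$, that is, in operator norm.

\subsection{Structure of the Article}

Section \ref{S:def} contains the definitions and the main theorem. In Section \ref{S:one} we show that a tensor with a small defect has at least one approximate direction of diagonalization. In Section \ref{S:all} we control all these directions simultaneously and we prove the theorem. In Section \ref{S:back} we apply it to doubly-symmetric tensors and to obtuse random walks. Section \ref{S:ex} shows that these applications are optimal.

\section{The Defect of a 3-Tensor}\label{S:def}

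\subsection{Definitions}

Let $\rH$ be a complex Hilbert space, with scalar product linear in the second variable, and let $\tau$ be the flip on $\rH\ot\rH$. A \emph{3-tensor} is a bounded operator $S:\rH\to\rH\ot\rH$. On $\CC^N$ we write $(Sx)^{ij}=\sum_kS^{ij}_kx^k$. It is \emph{symmetric} if $\tau S=S$. We denote by $\n\cdot$, $\n\cdot_2$ and $\n\cdot_1$ the operator, Hilbert--Schmidt and trace norms. All the constants $C$, and those implied by $O(\cdot)$, are universal.

\begin{definition}
A 3-tensor $T$ is \emph{diagonalizable} if
$$
Tx=\sum_i\la_i\,\ps{e_i}x\,e_i\ot e_i
$$
for an orthonormal family $(e_i)$ and a bounded family of weights $\la_i>0$. For any 3-tensor $S$, we denote by $d(S)$ the infimum of $\n{S-T}$ over all diagonalizable $T$.
\end{definition}

This agrees with the definition of \cite{ADP}, since the phases of the weights can be absorbed in the $e_i$'s.

\begin{definition}
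For a symmetric 3-tensor $S$ we put
$$
F=(S^*\ot I)(I\ot S)\,,\qquad D=SS^*-F\,.
$$
The \emph{defect} of $S$ is $\e=\e(S)=\n D$.
\end{definition}

We say that $S$ is \emph{real} if its coefficients $S^{ij}_k$ in a given orthonormal basis are real and symmetric in all three indices. These are the tensors considered in \cite{AE}.

\subsection{The Main Stability Theorem}

\begin{theorem}\label{T:main}
There is a universal constant $C$ such that every symmetric 3-tensor $S\neq0$, on every Hilbert space, satisfies
\begin{equation}\label{E:main}
\frac{\e(S)}{6\,\n S}\ \leq\ d(S)\ \leq\ C\,\sqrt{\e(S)}\,.
\end{equation}
If $\n{Sx}\geq\sigma\n x$ for all $x$ and some $\sigma>0$, then also
\begin{equation}\label{E:linear}
d(S)\leq C\,\e(S)/\sigma\,.
\end{equation}
The tensor $S$ is diagonalizable if and only if $\e(S)=0$. If $S$ is real, the approximating tensors can be chosen with real vectors $e_i$.
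\end{theorem}

As $d(sS)=s\,d(S)$ and $\e(sS)=s^2\e(S)$ for $s>0$, the square root in (\ref{E:main}) cannot be replaced by any function which is $o(\sqrt\e)$. For an isometry, the theorem says that $d(S)$ and $\e(S)$ are comparable.

\subsection{First Properties}

From now on $S$ is a symmetric 3-tensor. It defines a commutative product
$$
x\cdot y=L_x\,y=S^*(x\ot y)\,,\qquad\mbox{so that}\qquad\ps z{x\cdot y}=\ps{Sz}{x\ot y}\,.
$$
For $\xi\in\rH\ot\rH$ and $y\in\rH$ we put $\xi[y]=(\langle y\vert\ot I)\,\xi$. Writing $SS^*=F+D=F^*+D^*$, we get
\begin{equation}\label{E:frob}
S(x\cdot y)=(L_x\ot I)Sy+D(x\ot y)=(I\ot L_y)Sx+D^*(x\ot y)\,.
\end{equation}

\begin{lemma}\label{L:norm}
For all $x,y$ we have
$$
\big\vert\,\n{x\cdot y}^2-\n{(Sx)[y]}^2\,\big\vert\leq\e\,\n x^2\,\n y^2\,.
$$
In particular $\n{L_x}\leq\n{Sx}+\sqrt\e\,\n x$.
\end{lemma}
\begin{proof}
We have $\n{x\cdot y}^2=\ps{y\ot x}{SS^*(x\ot y)}$. By the symmetry of $Sx$, we also have $\ps{y\ot x}{F^*(x\ot y)}=\ps{y\ot Sx}{Sx\ot y}=\n{(Sx)[y]}^2$.
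\end{proof}

The next lemma explains why no associativity assumption is needed.

\begin{lemma}\label{L:assoc}
Put $A=(S\ot I)S$ and $B=(I\ot S)S$. Then $\n{A-B}^2\leq8\,\e\,\n S^2$.
\end{lemma}
\begin{proof}
Put $M=(I\ot S^*\ot I)(S\ot S)$, so that $M=(F^*\ot I)(I\ot S)=(I\ot F)(S\ot I)$. We also have $(S\ot I)F=(SS^*\ot I)(I\ot S)$ and $(I\ot S)F^*=(I\ot SS^*)(S\ot I)$. This gives
\begin{align*}
AS^*&=M+(D^*\ot I)(I\ot S)+(S\ot I)D\,,\\
BS^*&=M+(I\ot D)(S\ot I)+(I\ot S)D^*\,.
\end{align*}
Hence $\n{(A-B)S^*}\leq4\e\n S$. We conclude with $(A-B)(A-B)^*=(A-B)S^*(S\ot I-I\ot S)^*$.
\end{proof}

\section{Existence of One Direction}\label{S:one}

In this section we prove the following proposition.

\begin{proposition}\label{P:one}
There is a universal $\e_0>0$ with the following property. If $S\neq0$ and $\e\leq\e_0\n S^2$, then there exists a unit vector $e$ such that $\la=\ps{e\ot e}{Se}$ is positive and
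$$
\la\geq0.9\,\n S\,,\qquad\n{Se-\la\,e\ot e}=O(\sqrt\e)\,.
$$
\end{proposition}

By homogeneity we assume $\n S=1$ and $\e\leq1$ in the whole section. We put $\delta=4\sqrt\e$.

\subsection{Almost Diagonal Operators}

For bounded operators $a,b$ on $\rH$ we put
$$
\partial a=(a\ot I)S-Sa\,,\qquad\Phi(b)=S^*(b\ot I)S=S^*(I\ot b)S\,,\qquad P=\Phi(I)=S^*S\,.
$$
The map $\Phi$ is positive and contractive. One checks directly that
\begin{equation}\label{E:leib}
\partial(ab)=(a\ot I)\,\partial b+(\partial a)\,b\,,\qquad\Phi(a)=Pa+S^*\partial a\,.
\end{equation}

\begin{lemma}\label{L:phi}
For all $b$ and all self-adjoint $a$ we have
$$
\n{\partial\Phi(b)}\leq\delta\,\n b\,,\qquad\n{[\Phi(b),a]}\leq2\,\n b\,\n{\partial a}\,.
$$
\end{lemma}
\begin{proof}
We have $(\Phi(b)\ot I)S=(S^*\ot I)(b\ot I\ot I)A$. Replacing $A$ by $B$ costs at most $3\sqrt\e\,\n b$, by Lemma \ref{L:assoc}, and gives
$$
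F(b\ot I)S=S\Phi(b)-D(b\ot I)S\,.
$$
This proves the first bound. For the second one, note that
$$
\Phi(b)a=S^*(a\ot b)S-S^*(I\ot b)\,\partial a\,,\qquad a\Phi(b)=S^*(a\ot b)S-(\partial a)^*(I\ot b)S\,,
$$
and subtract.
\end{proof}

The next lemma allows a finite rank argument even when $\rH$ is infinite-dimensional.

\begin{lemma}\label{L:ess}
If $q$ is a finite rank orthogonal projector, then the essential norm of $\Phi(q)$ is at most $\sqrt{2\e}$.
\end{lemma}
\begin{proof}
Put $X=SS^*(q\ot I)$ and let $\eta>0$. As $Sq$ has finite rank, there is a finite rank projector $q'$ such that $\n{((I-q')\ot I)Sq}\leq\eta$. Since
$$
X=(I\ot S^*)(Sq\ot I)+D^*(q\ot I)\,,
$$
we get $\n{((I-q')\ot I)X}\leq\eta+\e$. As $\tau X=X$, the same bound holds for $(I\ot(I-q'))X$. Thus $X$ is within $2\eta+2\e$ of the finite rank operator $(q'\ot q')X$. We conclude with $\Phi(q)^2=S^*(q\ot I)XS$.
\end{proof}

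\subsection{Nested Chains}

We shall construct smaller and smaller operators, each one approximately supported inside the preceding one. The number of steps is not bounded, so it is essential that the errors do not add up.

\begin{lemma}\label{L:chain}
Let $\gamma\leq1/36$ and $m\geq1$. Let $x_0,\ldots,x_m$ be positive contractions such that $\n{[x_i,x_j]}\leq\gamma$ for all $i,j$, and $\n{(I-x_{j-1})x_j}\leq\gamma$ for $j=1,\ldots,m$. Then
$$
\n{(I-x_0)\,x_m}\leq6\gamma\,.
$$
\end{lemma}
\begin{proof}
The case $m=1$ is clear. For $m=2$, write $(I-x_0)x_2=(I-x_0)x_1x_2+(I-x_0)(I-x_1)x_2$.

For $m\geq3$ we put $u=I-x_1$ and $v=x_{m-1}$. By induction, applied to $x_1,\ldots,x_{m-1}$, we have $\n{uv}\leq6\gamma$. Hence $u^2v^2=(uv)^2+u[u,v]v$ has norm at most $36\gamma^2+\gamma\leq2\gamma$. Furthermore
$$
(I-x_0)x_m=(I-x_0)x_1(I+u)x_m+(I-x_0)u^2(I+v)(I-v)x_m+(I-x_0)u^2v^2x_m\,.
$$
Each of the three terms has norm at most $2\gamma$.
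\end{proof}

\subsection{The Minimal Rank Argument}

We use the Powers--St\o rmer inequality \cite{PS}: for positive Hilbert--Schmidt operators $X,Y$, one has $\n{X-Y}_2^2\leq\n{X^2-Y^2}_1$.

For a positive operator $a$, let $n_t(a)$ be the rank of its spectral projector for $(t,\infty)$. By the min-max principle, $\n{a-b}\leq\eta$ implies $n_{t+\eta}(a)\leq n_t(b)$.

\medskip\noindent\textbf{Proof of Proposition \ref{P:one}:}
We fix $\gamma=10^{-2}$, $k=10^5$ and $s=4^{-1/k}\geq1-2/k$. We take $\e_0$ small enough for the finitely many $O(\delta)$ terms below to be negligible with respect to these constants. Put
$$
\rA=\{\Phi(b)\,;\ 0\leq b\leq2I,\ \n{\Phi(b)}=1\}\,.
$$
This set contains $P$. By Lemma \ref{L:phi}, all $x,y\in\rA$ satisfy $\n{\partial x}\leq2\delta$ and $\n{[x,y]}\leq8\delta\leq\gamma$.

Let $\rK$ be the set of the endpoints $x_m$, $m\geq1$, of all the chains $P=x_0,x_1,\ldots,x_m$ in $\rA$ such that $\n{(I-x_{j-1})x_j}\leq\gamma$ for all $j$. By Lemma \ref{L:chain},
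\begin{equation}\label{E:top}
\n{(I-P)x}\leq0.06\qquad\mbox{for all }x\in\rK\,.
\end{equation}

\smallskip
\emph{First step: producing elements of $\rK$.} Let $y$ be a positive operator with $\n y=1$ and $\n{\partial y}=O(\delta)$. Assume that, for some $x\in\rK\cup\{P\}$,
\begin{equation}\label{E:step}
\n{(I-P)y^k}\leq0.1\qquad\mbox{and}\qquad\n{(I-x)y^k}\leq\gamma/2\,.
\end{equation}
We claim that there exists $x'\in\rK$ with $n_{1/2}(x')\leq n_s(y)$.

By (\ref{E:leib}) we have $\Phi(y^k)=Py^k+O(\delta)$, hence $\n{\Phi(y^k)-y^k}\leq1/8$. Thus $\nu=\n{\Phi(y^k)}$ is at least $7/8$, and $x'=\Phi(y^k)/\nu$ belongs to $\rA$. Since $\n{[x,P]}=O(\delta)$, we have
$$
\n{(I-x)x'}\leq\tfrac87\,\big(\gamma/2+O(\delta)\big)\leq\gamma\,,
$$
so that $x'\in\rK$. Finally $n_{1/2}(x')\leq n_{7/16}(\Phi(y^k))\leq n_{1/4}(y^k)=n_s(y)$.

\smallskip
\emph{Second step: an element of finite rank.} When the finite rank projectors $q$ increase to $I$, the operators $\Phi(q)$ increase strongly to $P$. Choose $q$ with $\n{\Phi(q)}\geq1-1/k$ and put $y=\Phi(q)/\n{\Phi(q)}\in\rA$. Then $I-P\leq I-\Phi(q)\leq I-y+1/k$, hence
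$$
\n{(I-P)y^k}^2\leq\n{y^k(I-P)y^k}\leq\frac1{2k}+\frac1k\leq(\gamma/2)^2\,.
$$
Thus (\ref{E:step}) holds with $x=P$, and $n_s(y)$ is finite by Lemma \ref{L:ess}. By the first step, $n_{1/2}$ is finite somewhere on $\rK$. From now on we fix $x\in\rK$ for which $n=n_{1/2}(x)$ is \emph{minimal}. We have $1\leq n<\infty$, and every $y$ as in the first step satisfies $n_s(y)\geq n$.

\smallskip
\emph{Third step: a spectral gap.} The operator $y=x$ satisfies (\ref{E:step}), by (\ref{E:top}) and because $\n{(I-x)x^k}\leq1/k$. Hence $n_s(x)=n$, and the spectrum of $x$ does not meet $(1/2,s]$. Let $p$ be the spectral projector of $x$ for $(s,1]$, which has rank $n$. We have
\begin{equation}\label{E:p}
\n{(I-x)p}\leq2/k\,,\qquad\n{(I-P)p}\leq0.07\,,\qquad\n{\partial p}=O(\delta)\,.
\end{equation}
The second bound comes from (\ref{E:top}). The third one is obtained by integrating
$$
\partial\big((\zeta-x)^{-1}\big)=((\zeta-x)^{-1}\ot I)\,(\partial x)\,(\zeta-x)^{-1}
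$$
over the circle $\vert\zeta-1\vert=1/4$.

\smallskip
\emph{Fourth step: every $\Phi(b)$ is almost scalar on $\Ran p$.} Let $0\leq b\leq I$ and put $y=p(I+\Phi(b))p/\nu$, where $\nu\in[1,2]$ is such that $\n y=1$. Then $\n{\partial y}=O(\delta)$. As $y=py$, the bounds (\ref{E:p}) imply (\ref{E:step}). Hence $n_s(y)\geq n$, that is, $sp\leq y\leq p$. This shows that $p\Phi(b)p$ is within $4/k$ of a multiple of $p$. Every contraction $b$ is of the form $b_1-b_2+ib_3-ib_4$ with $0\leq b_j\leq I$. Thus, for every contraction $b$, the operator $p\Phi(b)p$ is within $16/k$ of a multiple of $p$.

\smallskip
\emph{Fifth step: the rank is one.} The argument is a form of the no-hiding principle of quantum information theory \cite{BP}. Assume that $\Ran p$ contains two orthonormal vectors $z,z'$. Let $Z,Z'$ be the matrices of $Sz,Sz'$ in an orthonormal basis of $\rH$. They are symmetric and Hilbert--Schmidt, and $\ps z{\Phi(b)z'}=\tr(bZ'Z^*)$, with similar formulas for the diagonal terms. By the fourth step and duality,
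$$
\n{Z'Z^*}_1\leq16/k\,,\qquad\n{ZZ^*-Z'Z'^*}_1\leq32/k\,.
$$
By symmetry, $\vert Z\vert^2=Z^*Z$ is the entrywise conjugate of $ZZ^*$, and the same holds for $Z'$. The Powers--St\o rmer inequality thus gives $\n{\,\vert Z\vert-\vert Z'\vert\,}_2^2\leq32/k$. The polar decomposition gives $\tr(\vert Z'\vert\vert Z\vert)\leq\n{Z'Z^*}_1$. Altogether,
$$
\n Z_2^2+\n{Z'}_2^2=\n{\,\vert Z\vert-\vert Z'\vert\,}_2^2+2\tr(\vert Z'\vert\vert Z\vert)\leq64/k\,.
$$
This is absurd, since $\n Z_2^2=\ps z{Pz}\geq0.93$ by (\ref{E:p}).

Hence $p=\vert e\rangle\langle e\vert$ for a unit vector $e$. We have $(p\ot I)Se-Se=(\partial p)e=O(\delta)$ and, by symmetry, $Se=(p\ot p)Se+O(\delta)$. This means $Se=\ps{e\ot e}{Se}\,e\ot e+O(\delta)$. As $\n{Se}^2\geq0.93$, the coefficient has modulus at least $0.9$. We make it positive by changing the phase of $e$.\hspace{\stretch{1}}$\square$

\section{Simultaneous Diagonalization}\label{S:all}

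We no longer assume $\n S=1$. No estimate of this section involves $\n S$, and this is what gives the optimal exponent.

\subsection{Atoms}

Let $e$ be a unit vector such that $\la=\ps{e\ot e}{Se}$ is positive. We call $\la$ the \emph{weight} of $e$ and we put
$$
p_e=\vert e\rangle\langle e\vert\,,\qquad r_e=Se-\la\,e\ot e\,,\qquad K_e=L_e-\la\,p_e\,.
$$
Note that $r_e\perp e\ot e$ and $K_ee\perp e$. Lemma \ref{L:norm}, applied with $y\perp e$ and then with $y=e$, gives
\begin{equation}\label{E:K}
\n{K_e(I-p_e)}^2\leq\n{r_e}^2+\e\,,\qquad\n{K_ee}^2\leq\n{r_e}^2+\e\,.
\end{equation}

\begin{definition}
Such a vector $e$ is an \emph{atom} if $e\cdot e=\la e$ and $\n{r_e}+\sqrt\e\leq\la/10$. A family of atoms $(e_i)$ is \emph{separated} if $\vert\ps{e_i}{e_j}\vert\leq1/2$ for all $i\neq j$.
\end{definition}

\begin{lemma}\label{L:newton}
There is a universal $\theta_0>0$ with the following property. If a unit vector $e$ of weight $\la>0$ satisfies $\n{r_e}+\sqrt\e\leq\theta_0\la$, then there exists an atom $e'$ of weight at least $0.9\,\la$ such that $\n{e'-e}\leq1/4$.
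\end{lemma}
\begin{proof}
By homogeneity we assume $\la=1$. Put $\theta=\n{r_e}+\sqrt\e$, so that $\n{K_e}\leq2\theta$ by (\ref{E:K}). We work with the complete norm $\gn y=\n y+\n{Sy}$. Lemma \ref{L:norm} gives $\n{L_y}\leq\gn y$, and then (\ref{E:frob}) gives
$$
\gn{y\cdot z}\leq2\,\gn y\,\gn z\,.
$$
Applying (\ref{E:frob}) to $y\cdot e$, we also get
$$
SK_ey=(K_ey)\ot e+(L_y\ot I)r_e-\ps ey\,r_e+D(y\ot e)\,,
$$
hence $\gn{K_ey}=O(\theta)\gn y$. Finally $\gn e\leq3$, so that $\gn{(I-2p_e)y}\leq7\gn y$. Consequently, for $\theta_0$ small enough, the map
$$
v\longmapsto(I-2p_e)(K_ee+2K_ev+v\cdot v)
$$
is a contraction of a ball $\{\gn v\leq C\theta\}$ into itself. Let $v$ be its fixed point and put $u=e+v$. As $(I-2p_e)^2=I$, we have
$$
u\cdot u=e+K_ee+2p_ev+2K_ev+v\cdot v=u\,.
$$
The vector $e'=u/\n u$ satisfies $e'\cdot e'=\la'e'$, with $\la'=1/\n u=1+O(\theta)$. Moreover $\gn{e'-e}=O(\theta)$, hence $\n{r_{e'}}=O(\theta)$. This gives the result.
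\end{proof}

The exact equation $e\cdot e=\la e$ improves the estimates.

\begin{lemma}\label{L:atom}
1) Let $e$ be an atom of weight $\la$ and put $s_e=(K_e\ot I)r_e+D(e\ot e)$. Then
\begin{equation}\label{E:r}
\la\,r_e=s_e+(p_e\ot I)\,\tau s_e\,,
\end{equation}
\begin{equation}\label{E:ind}
\n{r_e}\leq3\e/\la\,,\qquad\n{K_e}^2\leq2\e\,.
\end{equation}
2) Let $e_i,e_j$ be atoms, of weights $\la_i,\la_j$. Then
\begin{equation}\label{E:pair}
\la_j\ps{e_i}{e_j}=\la_i\ps{e_i}{e_j}^2+\ps{r_{e_i}}{e_j\ot e_j}\,.
\end{equation}
If $\vert\ps{e_i}{e_j}\vert\leq1/2$, then
\begin{equation}\label{E:pair2}
\la_i\la_j\,\vert\ps{e_i}{e_j}\vert\leq6\e\,.
\end{equation}
\end{lemma}
\begin{proof}
1) We have $K_ee=0$. Thus (\ref{E:frob}), with $x=y=e$, reads $\la((I-p_e)\ot I)r_e=s_e$. Since $r_e$ is symmetric and $(p_e\ot p_e)r_e=0$, we deduce $(p_e\ot I)\tau s_e=\la(p_e\ot I)r_e$. This proves (\ref{E:r}). By (\ref{E:K}) we have $\n{K_e}^2\leq\n{r_e}^2+\e\leq(\la/10)^2$. Hence (\ref{E:r}) gives $\la\n{r_e}\leq\la\n{r_e}/5+2\e$, and (\ref{E:ind}) follows.

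2) Equation (\ref{E:pair}) is the identity $\ps{e_i}{e_j\cdot e_j}=\ps{Se_i}{e_j\ot e_j}$. For (\ref{E:pair2}) we may assume $\la_i\leq\la_j$. Then (\ref{E:pair}) gives $\la_j\vert\ps{e_i}{e_j}\vert/2\leq3\e/\la_i$.
\end{proof}

\subsection{Families of Atoms}

Let $(e_i)_{i\in J}$ be a separated family of atoms of weights $\la_i\geq1$. We write $p_i,r_i,K_i,s_i$ for the associated objects. With $(f_i)$ the canonical basis of $\ell^2(J)$, we define operators by
$$
Vf_i=e_i\,,\qquad\Lambda f_i=\la_if_i\,,\qquad\Delta f_i=f_i\ot f_i\,,\qquad Rf_i=r_i\,,\qquad K(f_i\ot y)=K_iy\,,
$$
and we put
$$
W=(V\ot V)\Delta\,,\qquad\Gamma=V^*V-I\,.
$$
Thus $SV=W\Lambda+R$. Note that $\Lambda$ is bounded, since $\la_i\leq\n S$.

\begin{proposition}\label{P:family}
If $\e$ is smaller than a universal constant, then all these operators are bounded and
\begin{equation}\label{E:family}
\n{R\Lambda}=O(\e)\,,\qquad\n{\Lambda\Gamma}=O(\e)\,,\qquad\n K^2=O(\e)\,.
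\end{equation}
\end{proposition}
\begin{proof}
As the bounds do not depend on $J$, it is enough to treat finite families. In the first four steps we prove (\ref{E:family}) under the additional assumption
\begin{equation}\label{E:apriori}
\n\Gamma\leq1/2\,,\qquad\n R\leq1/10\,,
\end{equation}
which implies $\n W\leq\n V^2\leq3/2$. The last step removes this assumption.

\smallskip
\emph{First step: we have $\la_j\n{V^*K_j}=O(\e)$ for all $j$.} Write $e,\la,r$ for $e_j,\la_j,r_j$ and put $w=r[e]$. Then $w\perp e$ and $\n w\leq3\e/\la$. Let $y\perp e$, so that $e\cdot y=K_jy$. Taking the scalar product of $e\ot x$ with the second form of (\ref{E:frob}), we get
$$
\ps{e\cdot x}{K_jy}=\la\ps x{K_jy}+\ps x{w\cdot y}+O(\e)\n x\n y\,.
$$
The left hand side equals $\la\ps xe\ps r{e\ot y}+\ps{K_jx}{K_jy}$, which is $O(\e)\n x\n y$ by (\ref{E:ind}). Hence, for all $x\in\rH$ and all $y\perp e$,
\begin{equation}\label{E:star}
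\la\ps x{K_jy}=-\ps{Sx}{w\ot y}+O(\e)\n x\n y\,.
\end{equation}

We claim that $\la_i\vert\ps{e_i}w\vert=O(\e)$ for all $i$. This is clear if $\la_i\leq\la$. If $\la_i>\la$, we apply (\ref{E:star}) to $x=e_i$ and $y=(I-p_j)e_i$. The left hand side is
$$
\la\la_i\ps{e_i}e+\la\ps{r_i}{e\ot e_i}-\la^2\vert\ps e{e_i}\vert^2\,,
$$
which is $O(\e)$ by (\ref{E:ind}) and (\ref{E:pair2}). On the other hand
$$
\ps{Se_i}{w\ot y}=\la_i\ps{e_i}w\,\big(1-\vert\ps e{e_i}\vert^2\big)+O(\e^2)\,.
$$
As the family is separated, the claim follows.

We now apply (\ref{E:star}) to $x=Vc$, for unit vectors $c\in\ell^2(J)$ and $y\perp e$. We have
$$
\ps{Sx}{w\ot y}=\sum_i\ol{c_i}\,\la_i\ps{e_i}w\ps{e_i}y+\ps{Rc}{w\ot y}=O(\e)\,,
$$
by the claim and the Cauchy--Schwarz inequality. Since $K_je=0$, the first step is proved.

\smallskip
\emph{Second step: we have $\n K^2\leq\n R^2+O(\e)$.} We have to bound $\n{\sum_iK_iy_i}$ when $\sum_i\n{y_i}^2\leq1$. As $K_ie_i=0$ we may assume $y_i\perp e_i$. Then $\sum_iK_iy_i=S^*\eta$, where $\eta=\sum_ie_i\ot y_i$ satisfies $\n\eta\leq\n V$. We get
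$$
\n{S^*\eta}^2=\ps{\tau\eta}{SS^*\eta}=\ps{\tau\eta}{F^*\eta}+O(\e)=\ps\beta\alpha+O(\e)\,,
$$
where $\alpha=\sum_iSe_i\ot y_i$ and $\beta=\sum_jy_j\ot Se_j$. Write $\alpha=\alpha_0+\alpha_1$, with
$$
\alpha_0=\sum_i\la_i\,e_i\ot e_i\ot y_i\,,\qquad\alpha_1=\sum_ir_i\ot y_i\,.
$$
The vectors $\beta,\beta_0,\beta_1$ are taken to be the images of $\alpha,\alpha_0,\alpha_1$ under the exchange of the first and third factors. As this exchange is self-adjoint,
$$
\ps\beta\alpha=2\,{\rm Re}\,\ps{\beta_0}\alpha-\ps{\beta_0}{\alpha_0}+\ps{\beta_1}{\alpha_1}\,.
$$
The last term is bounded by $\n R^2$. The two others are given by
$$
\ps{\beta_0}\alpha=\sum_{i,j}\la_j\ps{K_jy_j}{e_i}\ps{e_j}{y_i}\,,\qquad
\ps{\beta_0}{\alpha_0}=\sum_{i\neq j}\la_i\la_j\ps{e_j}{e_i}\ps{y_j}{e_i}\ps{e_j}{y_i}\,.
$$
We have $\sum_{i,j}\vert\ps{e_j}{y_i}\vert^2\leq\n V^2$. By the Cauchy--Schwarz inequality, the first sum is thus bounded by $\n V\max_j\la_j\n{V^*K_j}$. The second one is bounded by $6\e\n V^2$, in view of (\ref{E:pair2}). Both are $O(\e)$.

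\smallskip
\emph{Third step: the operator $R$.} The operator $Y:f_i\mapsto s_i$ is equal to $(K\ot I)(I\ot R)\Delta+DW$, hence $\n Y\leq\n K\n R+2\e$. The operator
$$
f_i\longmapsto(p_i\ot I)\tau s_i=(V\ot I)\big(f_i\ot(\tau s_i)[e_i]\big)
$$
has norm at most $\n V\max_i\n{s_i}\leq\n V\n Y$. By (\ref{E:r}) we get
$$
\n{R\Lambda}\leq3\,\n K\n R+6\e\,.
$$
The second step and (\ref{E:apriori}) give $\n K\leq1/6$ for $\e$ small. As $\n R\leq\n{R\Lambda}$, we obtain $\n{R\Lambda}\leq12\e$. The second step now gives $\n K^2=O(\e)$.

\smallskip
\emph{Fourth step: the Gram matrix.} Let $X\circ X'=\Delta^*(X\ot X')\Delta$ be the entrywise product of matrices. Equation (\ref{E:pair}) reads
$$
\Gamma\Lambda=(\Lambda\Gamma)\circ\Gamma+R^*W\,,
$$
all the diagonal entries being zero. Since $\n{\Gamma\Lambda}=\n{\Lambda\Gamma}$ and $\n\Gamma\leq1/2$, we get $\n{\Lambda\Gamma}\leq2\n R\n W=O(\e)$.

\smallskip
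\emph{Fifth step: induction.} The bounds (\ref{E:apriori}) hold for the empty family. Assume that they hold for $(e_i)_{i\in J}$, so that (\ref{E:family}) holds too. Let us add an atom $e$ of weight $\la\geq1$, the family remaining separated. By (\ref{E:pair}),
$$
\la_i\ps e{e_i}=\la\ps e{e_i}^2+\ps{r_e}{e_i\ot e_i}\,,
$$
and $\la\vert\ps e{e_i}\vert\leq6\e\leq1/2$ by (\ref{E:pair2}). Hence $\vert\ps e{e_i}\vert\leq2\vert\ps{r_e}{e_i\ot e_i}\vert$, which gives $\n{V^*e}\leq2\n W\n{r_e}=O(\e)$. For the larger family, the norms of the operators $\Gamma$ and $R$ are at most $\n\Gamma+\n{V^*e}$ and $\n R+\n{r_e}$. Both are $O(\e)$, with the universal constants of the preceding steps. Thus (\ref{E:apriori}) holds again if $\e$ is small enough.
\end{proof}

\subsection{Proof of the Main Theorem}

We prove a more precise statement, which separates the weights above and below a level $t$.

\begin{theorem}\label{T:level}
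There is a universal $\e_1>0$ with the following property. Let $t>0$ be such that $\e\leq\e_1t^2$. Let $(e_i)$ be a maximal separated family of atoms of weights at least $t$, and let $\Pi$ be the orthogonal projector onto its closed linear span. Then there exists a diagonalizable tensor $T$ such that
$$
\n{S\Pi-T}=O(\e/t)\,,\qquad\n{S(I-\Pi)}\leq3t\,.
$$
\end{theorem}
\begin{proof}
Maximal families exist by Zorn's lemma, and may be empty. By homogeneity we assume $t=1$, so that Proposition \ref{P:family} applies. The operator $U=V(I+\Gamma)^{-1/2}$ is an isometry and $UU^*=\Pi$. We put
$$
T=(U\ot U)\Delta\Lambda U^*\,,
$$
which is diagonalizable, with directions $Uf_i$ and weights $\la_i$. Write $(I+\Gamma)^{-1/2}=I+\Gamma g$, where $g$ is a function of $\Gamma$ with $\n g\leq1$. Then both
$$
(U-V)\Lambda=Vg\,\Gamma\Lambda\qquad\mbox{and}\qquad SU-W\Lambda=R+(R\Gamma+W\Lambda\Gamma)g
$$
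are $O(\e)$. So is
$$
(U\ot U)\Delta\Lambda-W\Lambda=\big((U-V)\Lambda\ot U\big)\Delta+\big(V\ot(U-V)\Lambda\big)\Delta\,.
$$
This proves $\n{S\Pi-T}=O(\e)$.

\smallskip
Put $\Pi'=I-\Pi$ and $Q=\Pi'\ot\Pi'$. Consider the symmetric 3-tensor $S'=QS\Pi'$ on $\Ran\Pi'$. As $V^*\Pi'=0$, we have $(V^*\ot I)S\Pi'=K^*\Pi'$. Hence $(\Pi\ot I)S\Pi'=O(\sqrt\e)$ and, by symmetry,
\begin{equation}\label{E:compress}
\n{S\Pi'-S'}=O(\sqrt\e)\,.
\end{equation}
Let us bound the defect of $S'$. On $\Ran Q$ we have
\begin{align*}
QSS^*Q-S'S'^*&=(QS\Pi)(QS\Pi)^*\,,\\
QFQ-(S'^*\ot I)(I\ot S')&=\big(\Pi'S^*(\Pi'\ot\Pi)\ot\Pi'\big)\big(\Pi'\ot(\Pi\ot\Pi')S\Pi'\big)\,.
\end{align*}
The first line is $O(\e^2)$, because $QT=0$. The second one is a product of two factors which are $O(\sqrt\e)$. Thus $\e(S')=O(\e)$.

Assume that $\n{S'}\geq2$. For $\e_1$ small enough, Proposition \ref{P:one} applies to $S'$. Together with (\ref{E:compress}), it gives a unit vector $e\in\Ran\Pi'$ whose weight for $S$ is at least $1.8$, and such that $\n{r_e}=O(\sqrt\e)$. Lemma \ref{L:newton} then gives an atom $e'$ of $S$, of weight larger than $1$, with $\n{e'-e}\leq1/4$. We have $\vert\ps{e'}{e_i}\vert\leq1/4$ for all $i$, which contradicts maximality. Hence $\n{S'}<2$, and $\n{S\Pi'}\leq3$ by (\ref{E:compress}).
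\end{proof}

\noindent\textbf{Proof of Theorem \ref{T:main}:}
For a diagonalizable $T$, both $TT^*$ and $(T^*\ot I)(I\ot T)$ are equal to $\sum_i\la_i^2\,\vert e_i\ot e_i\rangle\langle e_i\ot e_i\vert$. Hence $\e(T)=0$ and
$$
\e(S)\leq2\,(\n S+\n T)\,\n{S-T}\leq2\,(2\n S+\n{S-T})\,\n{S-T}\,.
$$
As $d(S)\leq\n S$, this gives the lower bound in (\ref{E:main}).

Assume $\e>0$. Theorem \ref{T:level} with $t=\sqrt{\e/\e_1}$ gives the upper bound in (\ref{E:main}). If $\e\leq\e_1\sigma^2/16$, we take instead $t=\sigma/4$. This forces $\Pi=I$ and gives (\ref{E:linear}). If $\e>\e_1\sigma^2/16$, then (\ref{E:linear}) follows from (\ref{E:main}).

Assume $\e=0$. Every atom satisfies $Se=\la\,e\ot e$, by (\ref{E:ind}). Equation (\ref{E:pair}), used in both orders, shows that two atoms are either equal or orthogonal. On the orthogonal complement of all the atoms, $S$ has norm at most $3t$ for every $t>0$, by Theorem \ref{T:level}. Hence $S$ vanishes there, and $S$ is diagonalizable.

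Finally, assume that $S$ is real. Then $\ol{x\cdot y}=\ol x\cdot\ol y$ and $L_{\ol x}=L_x^*$. For an atom $e$ we get $(e+\ol e)\cdot(e-\ol e)=\la(e-\ol e)$, that is,
$$
\big(\la(2p_e-I)+K_e+K_e^*\big)(e-\ol e)=0\,.
$$
As $2p_e-I$ is unitary and $\n{K_e}\leq\la/10$, we obtain $e=\ol e$. Thus all the atoms are real, and so are the vectors $Uf_i$.\hspace{\stretch{1}}$\square$

\section{Back to Doubly-Symmetric Tensors and Obtuse Random Walks}\label{S:back}

\subsection{Almost Doubly-Symmetric Tensors}

Let $S$ be a symmetric 3-tensor on $\CC^N$. We measure the failure of the two quadratic relations of \cite{ADP} by
\begin{align*}
\e_2^2&=\sum_{i,j,k,l}\Big\vert\sum_m\big(S^{im}_jS^{kl}_m-S^{km}_jS^{il}_m\big)\Big\vert^2\,,\\
\e_3^2&=\sum_{i,j,k,l}\Big\vert\sum_m\big(S^{im}_j\ol{S^{lm}_k}-S^{km}_j\ol{S^{lm}_i}\big)\Big\vert^2\,.
\end{align*}
Thus $S$ is doubly-symmetric if and only if $\e_2=\e_3=0$. We also consider the injective norms, where the suprema are over unit vectors:
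$$
\n S_\inj=\sup\vert\ps{x\ot y}{Sz}\vert\,,\qquad\n D_\inj=\sup\vert\ps{x\ot y}{D(z\ot w)}\vert\,.
$$

\begin{theorem}\label{T:DS}
Every symmetric 3-tensor on $\CC^N$ satisfies
\begin{equation}\label{E:DS}
d(S)^2\leq C\,\big(\e_2+\sqrt N\,\e_3\big)\qquad\mbox{and}\qquad d(S)^2\leq C\,N\,\n D_\inj\,.
\end{equation}
If $S$ is real, then $d(S)^2\leq C\,\e_2$.
\end{theorem}
\begin{proof}
The coefficients of $F$ are $F^{kl}_{ij}=\sum_mS^{lm}_j\ol{S^{im}_k}$. Hence $\e_3=\n{F-\tau F}_2$. Similarly $\e_2=\n{A-B}_2$, with $A,B$ as in Lemma \ref{L:assoc}. Let $\tr_1,\tr_2$ be the partial traces, and put $P=S^*S$ and $\rho=\tr_2(SS^*)$. Direct computations give
$$
\n{SS^*}_2^2=\tr P^2,\quad\n F_2^2=\tr\rho^2,\quad\n A_2^2=\n B_2^2=\tr(P\rho),\quad\tr(A^*B)=\tr(SS^*F)\,.
$$
Expanding the squares, we obtain the identity
\begin{equation}\label{E:HS}
\n D_2^2=\e_2^2+\n{P-\rho}_2^2\,.
\end{equation}
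If $S$ is real then $P=\rho$, hence $\e\leq\e_2$.

In general we have $P=\tr_1(\tau F)$ and $\rho=\tr_2(\tau F)$. Partial traces have norm $\sqrt N$ for $\n\cdot_2$, so that $\n{P-\tr_1F}_2$ and $\n{\rho-\tr_2F}_2$ are at most $\sqrt N\e_3$. Since $F^*=\tau F\tau$, we have $(\tr_2F)^*=\tr_1F$. As $\rho$ is self-adjoint, we get $\n{P-\rho}_2\leq2\sqrt N\e_3$, hence $\e\leq\e_2+2\sqrt N\e_3$.

Finally, the Schmidt coefficients of a unit vector of $\CC^N\ot\CC^N$ have sum at most $\sqrt N$, which gives $\e\leq N\n D_\inj$. In the three cases we conclude with Theorem \ref{T:main}.
\end{proof}

In particular a doubly-symmetric tensor has zero defect, hence it is diagonalizable. This is the difficult implication of \cite[Theorem 3.1]{ADP}.

\subsection{Obtuse Random Walks}

Let $X$ be an obtuse random variable in $\CC^N$, that is, a centered and normalized random variable taking $N+1$ values $v_n$, with probabilities $p_n>0$. By \cite[Section 2]{ADP},
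$$
\ps{v_n}{v_m}=\frac{\delta_{nm}}{p_n}-1\,,\qquad\sum_np_n\,\vert v_n\rangle\langle v_n\vert=I\,.
$$
Let $S_X$ be the 3-tensor on $\CC^N$ with coefficients $\mathbb E[X^iX^j\ol{X^k}]$, $1\leq i,j,k\leq N$. In other words, $S_Xx=\sum_np_n\ps{v_n}x\,v_n\ot v_n$. The tensor which governs the random walk with time step $h$ is $\sqrt h\,S_X$. It is shown in \cite[Proposition 5.2]{ADP} that its limit, when it exists, is doubly-symmetric. We get an estimate for each $h$, with no convergence assumption.

\begin{proposition}\label{P:obtuse}
For every $N$, every obtuse random variable $X$ in $\CC^N$ and every $h>0$, we have
$$
\e(\sqrt h\,S_X)=(N-1)\,h\qquad\mbox{and}\qquad d(\sqrt h\,S_X)\leq C\sqrt{Nh}\,.
$$
\end{proposition}
\begin{proof}
Put $\Omega=\sum_np_n\,v_n\ot v_n$ and $M=\sum_np_n\,\vert v_n\ot v_n\rangle\langle v_n\ot v_n\vert$. The two relations above give $S_XS_X^*=M-\vert\Omega\rangle\langle\Omega\vert$ and $F=M-I$. Hence
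\begin{equation}\label{E:obtuse}
D=I-\vert\Omega\rangle\langle\Omega\vert\,.
\end{equation}
As $\n\Omega^2=\sum_{n,m}p_np_m\ps{v_n}{v_m}^2=N$, we get $\e(S_X)=N-1$. We conclude with Theorem \ref{T:main}.
\end{proof}

\section{Examples}\label{S:ex}

We now show that the factors $\sqrt N$ and $N$ in (\ref{E:DS}), and the order $\sqrt{Nh}$ in Proposition \ref{P:obtuse}, are optimal. Note that every diagonalizable $T$ satisfies $\n T=\n T_\inj=\sup_i\la_i$.

\medskip
For the first example, let $N=m+1$ and let $e_0,\ldots,e_m$ be an orthonormal basis. Put
$$
Se_0=\frac1{\sqrt m}\sum_{i=1}^me_i\ot e_i\,,\qquad Se_1=\ldots=Se_m=0\,.
$$
Then $A=B=0$, so that $\e_2=0$. The operator $F$ maps $e_i\ot e_0$ to $m^{-1}e_0\ot e_i$ for $i\geq1$, and it vanishes on the other basis vectors. Hence $\e_3=\sqrt{2/m}$. On the other hand $\n S=1$ and $\n S_\inj=m^{-1/2}$. For every diagonalizable $T$ we thus have
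$$
1-\n{S-T}\leq\n T=\n T_\inj\leq m^{-1/2}+\n{S-T}\,.
$$
This gives $d(S)\geq1/4$ for $m\geq4$. Hence no bound on $d(S)$ depending only on $\e_2$ and $\e_3$ can tend to $0$ with them, even when $\n S=1$. The factor $\sqrt N$ in (\ref{E:DS}) is of the right order.

\medskip
For the second example, let $N\geq10$ and let $a_0,\ldots,a_N$ be real unit vectors of $\CC^N$ with $\ps{a_n}{a_m}=-1/N$ for $n\neq m$. The random variable $X$ which is uniform on the points $\sqrt N\,a_n$ is obtuse, and
$$
S_X=\frac{N^{3/2}}{N+1}\,S_1\,,\qquad\mbox{where}\qquad S_1x=\sum_{n=0}^N\ps{a_n}x\,a_n\ot a_n\,.
$$
We have $\sum_n\vert a_n\rangle\langle a_n\vert=(1+1/N)I$, hence $\n{S_1}_\inj\leq1.1$. We also have $\ps{a_n\ot a_n}{S_1a_n}=1-N^{-2}\geq0.99$.

Assume that a diagonalizable $T$, with directions $e_i$, satisfies $\n{S_1-T}_\inj\leq1/20$. Its weights are then at most $1.15$, and for every $n$ we get
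$$
0.94\leq\vert\ps{a_n\ot a_n}{Ta_n}\vert\leq1.15\,\max_i\vert\ps{e_i}{a_n}\vert\,.
$$
Thus each $a_n$ satisfies $\vert\ps{e_i}{a_n}\vert>0.8$ for some $i$. As there are at most $N$ vectors $e_i$, two of the $a_n$'s share the same one. This contradicts $\sum_n\vert\ps{e_i}{a_n}\vert^2\leq1.1$. We have proved that, for every diagonalizable $T$,
$$
\n{S_X-T}\geq\n{S_X-T}_\inj\geq\sqrt N/22\,.
$$
Hence Proposition \ref{P:obtuse} is sharp. Furthermore $\vert\ps\Omega{z\ot w}\vert\leq1$ for unit vectors $z,w$, by the Cauchy--Schwarz inequality. Thus (\ref{E:obtuse}) gives $\n D_\inj\leq2$ for $S_X$. The factor $N$ in (\ref{E:DS}) is therefore of the right order, even for real tensors, and even if the distance is measured in the injective norm.

\medskip
We have made no attempt to optimize the constant $C$. Our results also leave open the analogue of Theorem \ref{T:main} for Schatten norms, namely whether $\inf_T\n{S-T}_{2q}^2\leq C\,\n D_q$ for $q<\infty$.

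\end{document}
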